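\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restatemain}{Theorem~\ref{thm-main}}
\newtheorem*{restatecount}{Proposition~\ref{prop-count}}
\numberwithin{figure}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\slex}{\mathsf{slex}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\emptyword}{\varepsilon}
\newcommand{\gp}[3]{(#1\,|\,#2)_{#3}}

\begin{document}

\title[Compressed words in hyperbolic groups]{Compressed words in hyperbolic groups: a short proof by counting factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

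\begin{abstract}
We give a short proof of a theorem of Holt, Lohrey, and Schleimer: in a hyperbolic group, a straight-line program for the shortlex reduction of a compressed word can be computed in polynomial time.
The new ingredient is a counting argument.
If a word is produced by a binary program with $n$ variables, then its shortlex reduction has only $O(n(n+k))$ distinct factors of length $k$.
This lets Lempel--Ziv compression take the place of the tethered programs in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix a group $G$ with a finite symmetric generating set $\Sigma$.
A \emph{straight-line program} $\calG$ builds a word $\eval(\calG)$ over $\Sigma$ by repeatedly concatenating words that it has already built.
The result can be exponentially longer than the program.
The \emph{compressed word problem} is to decide from $\calG$ whether $\eval(\calG)$ is trivial in $G$.

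Lohrey~\cite{Loh06} solved this problem in polynomial time for free groups, and Schleimer~\cite{Sch08} did so for surface groups.
In a free group, the reduced product of two reduced words is a prefix of the first followed by a suffix of the second.
Thus all the words arising in the computation are obtained by cutting and concatenating.
In a hyperbolic group, in the sense of Gromov~\cite{Gro87}, the normal form of a product merely stays close to such a prefix and suffix in the Cayley graph.
It may have to be respelled along its whole length.
Respelling a program once is easy, but it multiplies the size of the program by a constant.
The difficulty is to avoid exponential growth over a sequence of multiplications.

\subsection{This paper}

Write $\slex(w)$ for the lexicographically first among the shortest words equal to $w$ in $G$.
We give a new proof of the following theorem of Holt, Lohrey, and Schleimer~\cite[Theorem~5.7]{HLS}.

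\begin{restatemain}
Fix a hyperbolic group $G$ and a finite, symmetric, totally ordered generating set $\Sigma$.
From any straight-line program $\calG$ over $\Sigma$ one can compute, in polynomial time, a straight-line program $\calH$ with $\eval(\calH) = \slex(\eval(\calG))$.
\end{restatemain}

The proof in~\cite{HLS} controls growth by postponing the respelling.
It records each respelling as a \emph{tether} operator in an extended kind of program.
Cuts are then pushed through nested tethers~\cite[Proposition~5.5]{HLS}.
The tethers are eliminated by a case analysis that maintains, for each variable, a prefix and a suffix whose lengths depend on its height and its tether-depth~\cite[Lemma~5.3]{HLS}.
These two procedures make up most of the argument.

We need neither of them.
We carry out each multiplication immediately (Proposition~\ref{prop-multiply}), and then compress the resulting word afresh (Lemma~\ref{lem-recompress}).
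The size of the new program depends only on the word, and not on how the word was computed.
It is small whenever the word has few distinct factors.
So the algorithmic difficulty is reduced to the following statement, which involves no algorithm and is proved by one descent through a tree of thin triangles.

\begin{restatecount}
There is a constant $K = K(G, \Sigma)$ with the following property.
If $\calG$ is a binary program with $n$ variables and $k \geq 1$, then $\slex(\eval(\calG))$ has at most $K n (n + k)$ distinct factors of length $k$.
\end{restatecount}

The only property of $G$ that we use is the thinness of triangles.
In particular we do without the shortlex automatic structure, which is used in~\cite{HLS}.
Beyond elementary operations on programs, we quote two classical results about strings, Theorems~\ref{thm-matching} and~\ref{thm-cut}.
Both are also quoted in~\cite{HLS}, although the main theorem there needs only the equality test that is a special case of the first.
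We do not try to optimise the degree of the polynomial.

\subsection{Applications}

Theorem~\ref{thm-main} solves the compressed word problem for $G$ (Corollary~\ref{cor-cwp}).
It is also the starting point for the results of~\cite[Section~6]{HLS} on the compressed order, conjugacy, centraliser, and knapsack problems.
We do not repeat those deductions.

\subsection{Related work}

\subsubsection{Compressed words in groups}

The monograph~\cite{Loh14} surveys the subject.
Holt and Rees~\cite{HR22} extend the method of~\cite{HLS} to groups that are hyperbolic relative to free abelian subgroups.
We know of no earlier proof of Theorem~\ref{thm-main} by a different method.

Our treatment of a single multiplication borrows two ideas from~\cite{HLS}.
One is the binary search for the end of the cancellation, which goes back to the free case~\cite{Loh06}.
The other is the use of variables indexed by two elements of a ball.
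We apply the latter only to words that are already almost geodesic, and there a single rule suffices.

\subsubsection{Factors and compression}

A word produced by a program of size $n$ has at most $nk$ distinct factors of length $k$; see~\cite{CLL05}.
One proves this by finding the lowest node of the derivation tree that covers a given factor.
Proposition~\ref{prop-count} is a coarse version of that argument.

Raskhodnikova, Ron, Rubinfeld, and Smith~\cite{RRRS13} showed that a word with few factors has a short Lempel--Ziv factorisation~\cite{LZ76}; see also~\cite{KNP23}.
The conversion of such factorisations into straight-line programs is studied in~\cite{Ryt03, CLL05}.
Lemma~\ref{lem-recompress} combines these known ideas, and we include its proof for completeness.
Plandowski and Rytter~\cite{PR98} used a similar principle to show that minimal solutions of word equations are compressible.
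Compression of solutions over free and hyperbolic groups is treated in~\cite{DKM15}.

\section{General notation}

Throughout, $\Sigma$ is a fixed finite, totally ordered alphabet and $\emptyword$ is the empty word.
For $w = a_0 \cdots a_{N-1}$ in $\Sigma^*$ we write $|w| = N$, $w[i] = a_i$, and $w[i:j] = a_i \cdots a_{j-1}$.
We abbreviate $w[0:j]$ to $w[:j]$ and $w[i:N]$ to $w[i:]$.
The word $w[i:j]$ is a \emph{factor} of $w$, and it \emph{occurs} at position $i$.

Let $f_k(w)$ be the number of distinct factors of $w$ of length $k$.
The \emph{substring complexity} of $w$, as in~\cite{KNP23}, is
\[
\sigma(w) = \max_{k \geq 1} f_k(w)/k.
\]
The \emph{shortlex order} on $\Sigma^*$ compares words by length and breaks ties lexicographically.

\section{Hyperbolic groups}
\label{sec-hyp}

From now on $G$ is a hyperbolic group, $\Sigma$ is a symmetric generating set, and $d$ is the path metric on the Cayley graph $\Gamma$.
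A \emph{vertex} always means a vertex of $\Gamma$, that is, an element of $G$.
Put $|g| = d(1, g)$ and $\Ball(r) = \{ g \in G : |g| \leq r \}$.
A word $w$ represents an element $g_w$, and $u =_G v$ means $g_u = g_v$.

We write $\slex(g)$ for the shortlex least word representing $g$, and $\slex(w)$ for $\slex(g_w)$.
Such words are called \emph{shortlex reduced}.
They label geodesics in $\Gamma$.
Their factors are again shortlex reduced, because replacing a factor by a smaller word makes the whole word smaller.
As $G$ and $\Sigma$ are fixed, our algorithms may use a table of products and shortlex representatives for any ball of fixed radius.

Consider a geodesic triangle with corners $p, q, r \in G$, and set
\[
\gp{q}{r}{p} = \tfrac{1}{2} \bigl( d(p, q) + d(p, r) - d(q, r) \bigr).
\]
The \emph{meeting point} of the side $[p, q]$ is its point at distance $\gp{q}{r}{p}$ from $p$, or equivalently at distance $\gp{p}{r}{q}$ from $q$.
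Hyperbolicity means that there is an integer $\delta \geq 1$ for which all geodesic triangles are \emph{$\delta$--thin}~\cite[Definition~1.5 and Proposition~2.1]{ABC91}.
That is, at each corner $p$ and for each $0 \leq t \leq \gp{q}{r}{p}$, the points of $[p, q]$ and $[p, r]$ at distance $t$ from $p$ are within $\delta$ of each other.
We fix such a $\delta$ and note two consequences.
\begin{itemize}
\item[(T1)]
The meeting point divides $[p, q]$ into two closed segments.
Every vertex of the segment at $p$ is within $\delta$ of a vertex of $[p, r]$.
Every vertex of the segment at $q$ is within $\delta$ of a vertex of $[r, q]$.
\item[(T2)]
In a geodesic quadrilateral with corners in $G$, every vertex of one side is within $2\delta$ of a vertex of another side.
\end{itemize}
To obtain (T2), draw a diagonal and apply (T1) at most twice.

Call a word $w$ \emph{almost geodesic} if $|w| \leq |g_w| + 2\delta$.
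Such words have the following standard fellow-travelling property.

\begin{lemma}
\label{lem-fellow}
Suppose that $w$ is almost geodesic and $z = \slex(w)$.
For $0 \leq i \leq |w|$ put $i' = \min\{i, |z|\}$.
Then $d(g_{w[:i]}, g_{z[:i']}) \leq 4\delta$.
\end{lemma}

\begin{proof}
Put $x = g_{w[:i]}$ and $g = g_w$, so $|x| \leq i$ and $d(x, g) \leq |w| - i$.
Take a geodesic triangle with corners $1, x, g$ whose side $[1, g]$ is labelled by $z$.
The meeting point $c$ of this side lies at distance $\tau = \gp{x}{g}{1}$ from $1$.
The meeting point of $[1, x]$ is within $\delta$ of $c$, and is at distance $\gp{1}{g}{x} \leq \delta$ from $x$.
Hence $d(x, c) \leq 2\delta$.
The triangle inequality gives
\[
i' - 2\delta \leq |g| - d(x, g) \leq \tau \leq \min\{|x|, |g|\} \leq i'.
\]
Hence $d(c, g_{z[:i']}) \leq 2\delta$ as well.
\end{proof}

\section{Compressed words}

\subsection{Straight-line programs}

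A \emph{straight-line program} $\calG = (V, S, \rho)$, or simply a \emph{program}, has a finite set $V$ of variables, a start variable $S \in V$, and a right-hand side $\rho(A) \in (V \cup \Sigma)^*$ for each $A \in V$.
The variables must admit an order in which each $\rho(A)$ involves only variables earlier than $A$.
Working \emph{bottom-up} means following such an order.
Repeated substitution turns $A$ into a word $\eval(A) \in \Sigma^*$.
We call $\calG$ a program \emph{for} the word $\eval(\calG) = \eval(S)$.
Its \emph{size} $|\calG|$ is the number of bits needed to write it down.
All integers are written in binary.

A program is \emph{binary} if each right-hand side is a product of two variables or lies in $\Sigma \cup \{\emptyword\}$.
Any program can be made binary in polynomial time, by adding variables.
If a binary program has $n$ variables, then each of them evaluates to a word of length at most $2^n$.

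\subsection{Algorithms for compressed words}
\label{sec-algorithms}

Given a program for $w$ and indices $i \leq j$, one can compute $|w|$, $w[i]$, and a program for $w[i:j]$ in polynomial time~\cite[Proposition~3.9]{Loh14}.
Reversing all right-hand sides and inverting all letters gives a program for $w^{-1}$.

The next result is due to Karpinski, Rytter, and Shinohara~\cite{KRS95}; see~\cite{Lif06, Jez15} for later algorithms.

\begin{theorem}
\label{thm-matching}
Given programs for words $u$ and $w$, one can decide in polynomial time whether $u$ occurs in $w$ and, if it does, find the position of its leftmost occurrence. \qed
\end{theorem}

In particular we can test whether $u = w$, as in~\cite{Pla94}.
We can therefore also compare $u$ and $w$ in the shortlex order in polynomial time.
For if they are distinct and have the same length, then we find their longest common prefix by binary search and read the next letter of each.

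A \emph{cut program} is defined like a straight-line program, except that we also permit $\rho(A) = B[i:j]$, where $B$ is an earlier variable and $0 \leq i \leq j \leq |\eval(B)|$.
Then $\eval(A) = \eval(B)[i:j]$.
Hagenah~\cite{Hag00} proved the following; see also~\cite[Theorem~3.14]{Loh14}.

\begin{theorem}
\label{thm-cut}
A cut program can be converted, in polynomial time, into a straight-line program for the same word. \qed
\end{theorem}

\subsection{Compressing afresh}

The point of the next lemma is that its bound on the output does not involve $|\calG|$.

\begin{lemma}
\label{lem-recompress}
Given a program $\calG$ for a word $w$, one can compute a program for $w$ whose size is bounded by a fixed polynomial in $\sigma(w) + \log_2(|w| + 2)$.
The time taken is polynomial in $|\calG| + \sigma(w)$.
\end{lemma}

\begin{proof}
We may assume that $N = |w|$ is positive.
We divide $w$ into Lempel--Ziv \emph{phrases}, from left to right.
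Suppose that the phrases found so far cover $w[:t]$, with $t < N$.
Take the largest $\ell < N - t$ such that either $\ell = 0$ or $w[t:t+\ell]$ also occurs at some position $s < t$.
The next phrase is $w[t:t+\ell+1]$.
Binary search and Theorem~\ref{thm-matching} find $\ell$ and $s$ in time polynomial in $|\calG|$.
By the maximality of $\ell$, every phrase other than the last is the leftmost occurrence of the word that it spells.

We now count the phrases.
Fix $k \geq 1$ and consider those with length in $[k, 2k)$.
Suppose that $i$ is the position of a letter in one of them and that $2k \leq i \leq N - 2k$.
The window $w[i-2k:i+2k]$ contains this phrase and at least one letter after it.
So the phrase is not the last, and the window is itself a leftmost occurrence.
Thus distinct such positions $i$ give distinct factors of length $4k$.
It follows that the phrases under consideration have total length at most
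\[
f_{4k}(w) + 4k \leq 4k(\sigma(w) + 1),
\]
and so there are at most $4(\sigma(w) + 1)$ of them.
Taking $k = 1, 2, 4, \ldots$ shows that there are at most $4(\sigma(w) + 1)(\log_2 N + 1)$ phrases in all.

Finally we build a cut program for $w$, one phrase at a time.
Suppose that we have a variable for $w[:t]$, and let $\ell$ and $s$ be as above.
If $\ell > 0$ then $w[s:t+\ell]$ has period $t - s$, and so
\[
w[:t+\ell+1] = w[:t] \cdot \bigl( w[s:t]^{\ell} \bigr)[:\ell] \cdot w[t+\ell].
\]
If $\ell = 0$ we omit the middle term.
Two cuts and repeated squaring thus give a variable for $w[:t+\ell+1]$ at the cost of $O(\log N + 1)$ new variables.
All cut positions are at most $N$.
So the size of the cut program is polynomial in $\sigma(w) + \log_2(N + 2)$, and Theorem~\ref{thm-cut} finishes the proof.
\end{proof}

\section{Shortlex reduction in hyperbolic groups}

\subsection{A single multiplication}

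In this subsection we make no attempt to keep programs small, beyond the polynomial bound implied by the running time.

\begin{lemma}
\label{lem-straighten}
Given a program for an almost geodesic word $w$, one can compute a program for $\slex(w)$ in polynomial time.
\end{lemma}

\begin{proof}
Make the given program $(V, S, \rho)$ binary.
Working bottom-up, we define a new variable $A_{a,b}$ for all $A \in V$ and $a, b \in \Ball(4\delta)$.
\begin{itemize}
\item
If $\rho(A) = x \in \Sigma \cup \{\emptyword\}$, then $A_{a,b}$ has right-hand side $\slex(a^{-1} x b)$.
\item
If $\rho(A) = BC$, then $A_{a,b}$ has right-hand side $B_{a,c}\, C_{c,b}$, where $c \in \Ball(4\delta)$ is chosen to make the evaluation shortlex least.
\end{itemize}
There are $O(|V|)$ new variables, and each needs a bounded number of the comparisons from Section~\ref{sec-algorithms}.
So this takes polynomial time.
By induction, every candidate for $\eval(A_{a,b})$ represents the element $a^{-1} g_{\eval(A)}\, b$.

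Let $z = \slex(w)$.
In the notation of Lemma~\ref{lem-fellow}, the elements $c_i = g_{w[:i]}^{-1}\, g_{z[:i']}$ lie in $\Ball(4\delta)$.
For $i \leq j$ we have $c_i^{-1} \cdot w[i:j] \cdot c_j =_G z[i':j']$, and the word on the right is shortlex reduced.
We claim that
\[
\eval(A) = w[i:j] \quad \text{implies} \quad \eval(A_{c_i, c_j}) = z[i':j'].
\]
This is immediate if $\rho(A) \in \Sigma \cup \{\emptyword\}$.
If $\rho(A) = BC$, put $h = i + |\eval(B)|$.
By induction the choice $c = c_h$ gives the candidate $z[i':h'] \cdot z[h':j'] = z[i':j']$.
Being shortlex reduced, it is the least candidate, which proves the claim.
Since $c_0 = c_{|w|} = 1$, the variable $S_{1,1}$ evaluates to $z$.
\end{proof}

\begin{proposition}
\label{prop-multiply}
Given programs for shortlex reduced words $u$ and $v$, one can compute a program for $\slex(uv)$ in polynomial time.
\end{proposition}

\begin{proof}
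Put $m = \min\{|u|, |v|\}$.
For $0 \leq t \leq m$ let $u_t$ be the suffix of $u$ of length $t$.
Call $t$ \emph{good} if $u_t \cdot v[:t] =_G b$ for some word $b$ with $|b| \leq \delta$.
This equation is equivalent to $\slex(u_t^{-1} b) = v[:t]$.
The word $u_t^{-1} b$ is almost geodesic, since it has length at most $t + \delta$ and represents an element of length at least $t - \delta$.
So, trying each $b$ and using Lemma~\ref{lem-straighten}, we can test in polynomial time whether $t$ is good, and find $b$ if it is.

Put $\tau = \frac{1}{2}(|u| + |v| - |g_{uv}|)$, so $0 \leq \tau \leq m$.
Thinness at the corner $g_u$ of the triangle $1, g_u, g_{uv}$ says that every integer in $[0, \tau]$ is good.
If $m$ is good, take $t = m$.
Otherwise bisect $[0, m]$ repeatedly, keeping the left endpoint good and the right endpoint not good.
After $O(\log m + 1)$ tests we reach a good $t$ such that $t + 1$ is not good.
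In either case $t + 1 > \tau$.
As $2\tau$ is an integer, $2t \geq 2\tau - 1$.

With $b$ the word found for this $t$, put
\[
w = u[:|u| - t] \cdot b \cdot v[t:].
\]
Then $w =_G uv$ and $|w| \leq |u| + |v| - 2t + \delta \leq |g_{uv}| + 1 + \delta$.
So $w$ is almost geodesic, and we apply Lemma~\ref{lem-straighten} to a program for it.
\end{proof}

\subsection{Counting factors}

\begin{proposition}
\label{prop-count}
There is a constant $K = K(G, \Sigma)$ with the following property.
If $\calG$ is a binary program with $n$ variables and $k \geq 1$, then $\slex(\eval(\calG))$ has at most $K n (n + k)$ distinct factors of length $k$.
\end{proposition}

\begin{proof}
Let $\calG = (V, S, \rho)$, and write $w_A = \slex(\eval(A))$ for $A \in V$.
Consider the derivation tree of $\calG$.
Its root is labelled $S$ and has depth zero.
A node labelled $A$ has children labelled $B$ and $C$ if $\rho(A) = BC$, and is a leaf otherwise.
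Labels do not repeat along a branch, so all depths are less than $n$.

To each node, with label $A$ say, we assign a geodesic in $\Gamma$ labelled by $w_A$.
The root receives the geodesic $P$ that starts at $1$.
If a node has received $Q$ and $\rho(A) = BC$, then its children receive the two parts of the path labelled $w_B \cdot w_C$ that starts at $Q(0)$.
Together with $Q$ these form a geodesic triangle.
The meeting point on $Q$ is $Q(\tau_A)$, where
\[
\tau_A = \tfrac{1}{2} \bigl( |w_A| + |w_B| - |w_C| \bigr)
\]
depends only on the label $A$.

Set $m = (n + 2)\delta$.
Consider a factor $f = w_S[i:i+k]$.
Discarding at most $2m$ values of $i$, we may assume that $m \leq i$ and $i + k + m \leq |w_S|$.
Put
\[
x' = P(i - m), \quad x = P(i), \quad y = P(i + k), \quad y' = P(i + k + m).
\]
Say that a node of depth $e$ \emph{covers} this occurrence if its geodesic contains vertices $p$ and $q$ with $d(p, x') \leq e\delta$ and $d(q, y') \leq e\delta$.
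The root covers it.
Choose a covering node of greatest depth $e$, with label $A$, geodesic $Q$, and vertices $p$ and $q$.
Let $[p, q]$ be the segment of $Q$ between them; see Figure~\ref{fig-count}.
Since $m - e\delta \geq 3\delta$, we have
\[
1 < k + 2m - 2e\delta \leq d(p, q) \leq k + 4m.
\]

The geodesic of a leaf has length at most one, so the chosen node is not a leaf.
If $[p, q]$ missed $Q(\tau_A)$, then by (T1) one of the children would cover the occurrence, contrary to the choice of $e$.
Thus $[p, q]$ contains $Q(\tau_A)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle, fill, inner sep=1pt}, font=\small]
  \draw (-5.4,0) -- (5.4,0) node[right] {$P$};
  \draw[very thick] (-1.5,0) -- node[below] {$f$} (1.5,0);
  \draw plot[domain=-5:5, samples=41] (\x, {0.5 + 0.045*(\x)*(\x)});
  \node[right] at (5,1.625) {$Q$};
  \draw[gray] (-5,1.625) .. controls (-1,0.6) and (0,0.8) .. (0,2.8);
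  \draw[gray] (5,1.625) .. controls (1,0.6) and (0,0.8) .. (0,2.8);
  \node at (-1.3,1.45) {$w_B$};
  \node at (1.3,1.45) {$w_C$};
  \node[dot, label=below:$x'$] (xx) at (-4,0) {};
  \node[dot, label=below:$x$] (x) at (-1.5,0) {};
  \node[dot, label=below:$y$] (y) at (1.5,0) {};
  \node[dot, label=below:$y'$] (yy) at (4,0) {};
  \node[dot, label=below left:$p$] (p) at (-4,1.22) {};
  \node[dot, label=below right:$q$] (q) at (4,1.22) {};
  \node[dot] (s) at (-1.5,0.601) {};
  \node[dot] (t) at (1.5,0.601) {};
  \node[dot] at (0,0.5) {};
  \node at (-2,0.35) {$Q(s)$};
  \node at (2,0.35) {$Q(t)$};
  \node at (0,0.8) {$Q(\tau_A)$};
  \draw[densely dotted] (xx) -- (p) (yy) -- (q) (x) -- (s) (y) -- (t);
\end{tikzpicture}
\caption{A deepest covering node. The outer dotted paths have length at most $e\delta$ and the inner ones at most $2\delta$. The meeting point may lie anywhere between $p$ and $q$.}
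\label{fig-count}
\end{figure}

Now form a geodesic quadrilateral from $[x', y'] \subseteq P$, $[p, q] \subseteq Q$, and two sides $[x', p]$ and $[y', q]$ of length at most $e\delta$.
Both $x$ and $y$ are at distance at least $m - e\delta > 2\delta$ from the last two sides.
So (T2) gives vertices $Q(s)$ and $Q(t)$ of $[p, q]$, and elements $a, b \in \Ball(2\delta)$, with $x = Q(s)\, a$ and $y = Q(t)\, b$.
Since $f$ is shortlex reduced,
\[
f = \slex(x^{-1} y) = \slex\bigl( a^{-1} \cdot g_{w_A[:s]}^{-1}\, g_{w_A[:t]} \cdot b \bigr).
\]
Thus $f$ is determined by the tuple $(A, s, t, a, b)$.

There are at most $n$ choices for $A$.
The segment $[p, q]$ contains both $Q(s)$ and $Q(\tau_A)$, so $|s - \tau_A| \leq k + 4m$.
Also $|t - s| = d(Q(s), Q(t))$ differs from $k$ by at most $4\delta$.
Therefore
\[
f_k(w_S) \leq 2m + n \cdot (2k + 8m + 1) \cdot 2(8\delta + 1) \cdot |\Ball(2\delta)|^2.
\]
As $m = (n + 2)\delta$, this is a bound of the required form.
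\end{proof}

\subsection{Solving the compressed word problem}

\begin{theorem}
\label{thm-main}
Fix a hyperbolic group $G$ and a finite, symmetric, totally ordered generating set $\Sigma$.
From any straight-line program $\calG$ over $\Sigma$ one can compute, in polynomial time, a straight-line program $\calH$ with $\eval(\calH) = \slex(\eval(\calG))$.
\end{theorem}

\begin{proof}
Make $\calG = (V, S, \rho)$ binary and put $n = |V|$.
Working bottom-up, we compute a program $\calH_A$ for each of the words $w_A = \slex(\eval(A))$.
If $\rho(A) \in \Sigma \cup \{\emptyword\}$, we look up $w_A$ in a table.
If $\rho(A) = BC$, we apply Proposition~\ref{prop-multiply} to $\calH_B$ and $\calH_C$, apply Lemma~\ref{lem-recompress} to the result, and call the output $\calH_A$.
We return $\calH = \calH_S$.

For every $A$ we have $|w_A| \leq 2^n$.
Proposition~\ref{prop-count}, with $A$ as the start variable, gives $\sigma(w_A) \leq K n (n + 1)$.
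So, by Lemma~\ref{lem-recompress}, a single polynomial in $n$ bounds the sizes of all the programs $\calH_A$.
Each of the $n$ rounds therefore takes time polynomial in $n$.
\end{proof}

A word is trivial in $G$ exactly when its shortlex reduction has length zero.
So we recover~\cite[Corollary~5.8]{HLS}.

\begin{corollary}
\label{cor-cwp}
Every hyperbolic group has a polynomial-time algorithm for its compressed word problem. \qed
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ABC91}
J.~M. Alonso, T.~Brady, D.~Cooper, V.~Ferlini, M.~Lustig, M.~Mihalik, M.~Shapiro, and H.~Short.
\newblock Notes on word hyperbolic groups.
\newblock In {\em Group theory from a geometrical viewpoint (Trieste, 1990)}, pages 3--63. World Scientific, 1991.

\bibitem{CLL05}
M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy, M.~Prabhakaran, A.~Sahai, and a.~shelat.
\newblock The smallest grammar problem.
\newblock {\em IEEE Trans. Inform. Theory}, 51(7):2554--2576, 2005.

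\bibitem{DKM15}
V.~Diekert, O.~Kharlampovich, and A.~Mohajeri Moghaddam.
\newblock SLP compression for solutions of equations with constraints in free and hyperbolic groups.
\newblock {\em Internat. J. Algebra Comput.}, 25(1--2):81--111, 2015.

\bibitem{Gro87}
M.~Gromov.
\newblock Hyperbolic groups.
\newblock In {\em Essays in group theory}, volume~8 of {\em Math. Sci. Res. Inst. Publ.}, pages 75--263. Springer, 1987.

\bibitem{Hag00}
C.~Hagenah.
\newblock {\em Gleichungen mit regul\"aren Randbedingungen \"uber freien Gruppen}.
\newblock PhD thesis, University of Stuttgart, 2000.

\bibitem{HLS}
D.~Holt, M.~Lohrey, and S.~Schleimer.
\newblock Compressed decision problems in hyperbolic groups.
\newblock {\em Groups Geom. Dyn.}, 18(4):1233--1273, 2024.
\newblock arXiv:1808.06886.

\bibitem{HR22}
D.~Holt and S.~Rees.
\newblock The compressed word problem in relatively hyperbolic groups.
\newblock {\em J. Algebra}, 607:305--343, 2022.

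\bibitem{Jez15}
A.~Je\.z.
\newblock Faster fully compressed pattern matching by recompression.
\newblock {\em ACM Trans. Algorithms}, 11(3):20:1--20:43, 2015.

\bibitem{KRS95}
M.~Karpinski, W.~Rytter, and A.~Shinohara.
\newblock Pattern-matching for strings with short descriptions.
\newblock In {\em CPM 1995}, volume 937 of {\em Lecture Notes in Comput. Sci.}, pages 205--214. Springer, 1995.

\bibitem{KNP23}
T.~Kociumaka, G.~Navarro, and N.~Prezza.
\newblock Toward a definitive compressibility measure for repetitive sequences.
\newblock {\em IEEE Trans. Inform. Theory}, 69(4):2074--2092, 2023.
\newblock arXiv:1910.02151.

\bibitem{LZ76}
A.~Lempel and J.~Ziv.
\newblock On the complexity of finite sequences.
\newblock {\em IEEE Trans. Inform. Theory}, 22(1):75--81, 1976.

\bibitem{Lif06}
Y.~Lifshits.
\newblock Solving classical string problems on compressed texts, 2006.
\newblock arXiv:cs/0604058.

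\bibitem{Loh06}
M.~Lohrey.
\newblock Word problems and membership problems on compressed words.
\newblock {\em SIAM J. Comput.}, 35(5):1210--1240, 2006.

\bibitem{Loh14}
M.~Lohrey.
\newblock {\em The Compressed Word Problem for Groups}.
\newblock SpringerBriefs in Mathematics. Springer, 2014.

\bibitem{Pla94}
W.~Plandowski.
\newblock Testing equivalence of morphisms on context-free languages.
\newblock In {\em ESA 1994}, volume 855 of {\em Lecture Notes in Comput. Sci.}, pages 460--470. Springer, 1994.

\bibitem{PR98}
W.~Plandowski and W.~Rytter.
\newblock Application of Lempel--Ziv encodings to the solution of word equations.
\newblock In {\em ICALP 1998}, volume 1443 of {\em Lecture Notes in Comput. Sci.}, pages 731--742. Springer, 1998.

\bibitem{RRRS13}
S.~Raskhodnikova, D.~Ron, R.~Rubinfeld, and A.~Smith.
\newblock Sublinear algorithms for approximating string compressibility.
\newblock {\em Algorithmica}, 65(3):685--709, 2013.
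\newblock arXiv:0706.1084.

\bibitem{Ryt03}
W.~Rytter.
\newblock Application of Lempel--Ziv factorization to the approximation of grammar-based compression.
\newblock {\em Theoret. Comput. Sci.}, 302(1--3):211--222, 2003.

\bibitem{Sch08}
S.~Schleimer.
\newblock Polynomial-time word problems.
\newblock {\em Comment. Math. Helv.}, 83(4):741--765, 2008.

\end{thebibliography}

\end{document}
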